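# The exact value of an error in catalytic computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Folkertsma, Mertz, Speelman and Tupker showed that allowing $e$ errors on a catalytic tape of length $c$ is worth $\Theta(e\log c)$ bits of free space, provided $e\le c^{1-\Omega(1)}$. We determine the value up to an additive term, for every $e$: it is $\log\sum_{i\le e}\binom ci$. For $e\le(\frac12-\Omega(1))c$ the additive term is the size of a constant number of tape pointers. With advice, we obtain an equality of classes at this precision for all $e$. The main tool is a covering code that comes within $O(\log c)$ bits of the sphere-covering bound and can be encoded and decoded in place with $O(\log c)$ extra bits.

## 1. Introduction

A catalytic machine [BCKLS14] has a binary work tape of length $s$ and a binary catalytic tape of length $c$. The catalytic tape starts with arbitrary contents, which must be restored at the end. This defines $\mathsf{CSPACE}[s,c]$. In the lossy class $\mathsf{LCSPACE}[s,c,e]$, the final contents may differ from the initial contents in $e$ positions. Nondeterministic and randomized machines must halt and meet the restoration condition on every sequence of choices.

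Logarithms are base 2, $n$ is the input length, and $e\le c$. Put
$$V=V(c,e)=\sum_{i\le e}\binom ci,\qquad h=\lfloor\log V\rfloor,\qquad \Lambda=\log(n+s+c).$$
For $e\ge1$ we have $h=\Theta(e\log(2c/e))$. As usual, $s\ge\log n$ and $s\ge\log c$. We assume that $s,c,e$ are computable in space $O(\Lambda)$.

### Previous results

Gupta, Jain, Sharma and Tewari [GJST24] showed that $O(1)$ errors add no power to catalytic logspace. The best known general result is the main theorem of Folkertsma, Mertz, Speelman and Tupker [FMST]:
$$\mathsf{LCSPACE}[s,c,e]=\mathsf{CSPACE}[\Theta(s+e\log c),\Theta(c)]\qquad\text{for } e\le c^{1-\Omega(1)}.$$
It also holds for nondeterministic and randomized machines. The sharpest deterministic forms of its two directions (Section 3.2 and Appendix A of the arXiv version) are

- $\mathsf{CSPACE}[s+e\log c,\,c]\subseteq\mathsf{LCSPACE}[s+\log c,\,(1+o(1))c,\,(1+\epsilon)e]$ for $e=o(c^{\epsilon/(1+\epsilon)})$;
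- $\mathsf{LCSPACE}[s,c,e]\subseteq\mathsf{CSPACE}[s+(e+1)\log c,\,c]$.

They list tightening this correspondence as an open problem. Koucký, Mertz and Sami [KMS26] later studied probabilistic and average-case errors. For worst-case errors they use the theorem above, with the same restriction on $e$.

The first inclusion uses one Hamming code per error. However the blocks are chosen, $e$ such codes on $c$ cells free at most $e\log(1+c/e)$ bits. For large $e\le c/2$ this is $\Omega(e)$ less than $h$.

### New results

**Theorem 1.** Fix $\gamma>0$. If $e\le(\frac12-\gamma)c$, then
$$\mathsf{CSPACE}[s+h,\;c-h]\ \subseteq\ \mathsf{LCSPACE}[s+O(\Lambda),\;c,\;e]\ \subseteq\ \mathsf{CSPACE}[s+h+O(\Lambda),\;c].$$
For arbitrary $e\le c$, the second inclusion holds as stated, and the first holds with $O(\Lambda+\log^2c)$ in place of $O(\Lambda)$. Both versions of the first inclusion also hold for nondeterministic and randomized machines.

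The first inclusion is our main contribution. It loses nothing in the number of errors, and only $O(\Lambda)$ bits in free space and in total space. The second inclusion is the reversibility argument of [FMST] with its counter bounded exactly. It shows that $h$ is the right quantity.

The catalytic lengths at the two ends of Theorem 1 differ by $h$. With advice this difference disappears, and so does the restriction on $e$. The suffix $/\mathrm{poly}$ denotes read-only advice of length $\mathrm{poly}(c)$ that depends only on $n$. Machines need only behave correctly with the correct advice.

**Theorem 2.** For every $e\le c$,
$$\mathsf{LCSPACE}[s+O(\Lambda),c,e]/\mathrm{poly}=\mathsf{CSPACE}[s+h+O(\Lambda),\,c-h]/\mathrm{poly}.$$

Without advice we obtain the following equalities.

**Theorem 3.**

(a) For every $1\le e\le c$, and for deterministic, nondeterministic and randomized machines alike,
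$$\mathsf{LCSPACE}[O(s),O(c),O(e)]=\mathsf{CSPACE}[O(s+e\log(2c/e)),\,O(c)].$$

(b) For $1\le e=O(\sqrt c)$ and deterministic machines,
$$\mathsf{LCSPACE}[s+O(\Lambda),\,c+O(h),\,e]=\mathsf{CSPACE}[s+h+O(\Lambda),\,c+O(h)].$$

In (a), the term $e\log(2c/e)$ cannot be replaced by $e\log c$. For $s=\log n$, $c=n$ and $e=n/4$, that would contradict the space hierarchy theorem.

These results rest on the following coding theorem.

**Theorem 4.** Fix $\gamma>0$. There are uniform deterministic procedures Enc and Dec with the following properties whenever $e\le(\frac12-\gamma)c$.

- Enc replaces any $\tau\in\{0,1\}^c$ by a message of a fixed length at most $c-h+O(\log c)$.
- Dec replaces this message by a string within Hamming distance $e$ of $\tau$.
- Both use $c+O(\log c)$ bits of memory in total, including the string being transformed.

For arbitrary $e\le c$, the same holds with message length $c-h+O(\log^2c)$, or with message length $c-h+O(\log c)$ given $\mathrm{poly}(c)$ bits of advice.

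The radius-$e$ balls around the decoded strings cover $\{0,1\}^c$. Hence the message length is always at least $c-h$.

### Idea of the proof

Compressing one block of the tape frees space, which we use to compress a larger block, and so on. Exhaustive search needs workspace proportional to the space it frees. With exhaustive search alone, the blocks therefore grow only geometrically. Each block wastes logarithmically many bits, for a total of $O(\log^2c)$.

To do better, we spend $E$ errors using only the workspace that exhaustive search needs for $E^{3/4}$ errors. The code has slack local checks and one short global check, and it depends on a random seed. The seed must survive the later lossy steps, so we read it from the *compressed form* of another block. If all candidate blocks give bad seeds, their compressed forms can be compressed further, and we gain the space that way. Each block size can now be a fixed power of the previous one, and the losses sum to $O(\log c)$.

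The good-seed/bad-seed dichotomy is a lossy version of the compress-or-random method [Pyn24, CLMP25]. In-place computation in general is studied in [CGMPS25].

## 2. Tools

### Procedures

A *procedure* operates on a bounded number of bit strings, using a bounded number of $O(\log c)$-bit counters. It may read, write, insert and delete bits. Its *memory* is the total length of its strings.

Store the strings consecutively, keep their boundaries in counters, and shift on each insertion or deletion. Then a procedure with memory at most $c+S$ runs on a $c$-cell tape together with $S+O(\log(c+S))$ work cells.

### Quantizers

Until Section 5, assume $1\le e\le c/2$. With $H$ the binary entropy function, put
$$q=c/e\ge2,\qquad \eta=qH(1/q),\qquad \rho=q-\eta,\qquad N(E)=\lfloor Eq\rfloor .$$
Ideally, each error turns $q$ tape cells into $\eta$ free bits and $\rho$ message bits. Since $\eta=\log q+(q-1)\log\frac q{q-1}$, we have
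$$2\le \log q+1\le\eta\le\min(q,\log q+2).\tag{1}$$

For $1\le E\le N/2$ we use the standard bounds [MS77, Ch. 10]
$$2^{NH(E/N)}/\sqrt{8E}\le\tbinom NE\le V(N,E)\le2^{NH(E/N)}.$$
The function $N\mapsto NH(E/N)$ has derivative in $(0,1]$ for $N\ge2E$. Therefore
$$E\eta-O(\log 2E)\le\log\tbinom{N(E)}E\le E\eta,\qquad h\le e\eta.\tag{2}$$

A vector of length at most $Eq+1$ and weight between $E/2$ and $2E$ can be stored in $O(E\eta)$ bits, by writing the gaps between its ones in a self-delimiting code. We always store and enumerate such vectors in this form.

For $1\le E\le e$, an **$E$-quantizer** is a pair of procedures. The encoder replaces any string of length $N(E)$ by a message of fixed length. The decoder replaces that message by a string within distance $E$ of the original. The quantizer has

- **loss** $L$ if the message length is at most $E\rho+L$;
- **overhead** $S$ if both procedures have memory at most $N(E)+S$.

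We have $N(e)=c$ and, by (2), $e\rho\le c-h$. So our goal is an $e$-quantizer with loss and overhead $O(\log c)$.

All lengths and integer parameters below are computable in space $O(\log c)$. For logarithms of binomial coefficients and of their sums, this holds because iterated multiplication and division are in logspace [HAB02]. When an integer of order $\eta$ is needed, we use $\lceil\log q\rceil+2\in[\eta,2\eta]$.

**Lemma 5 (concatenation).** Let $E=E_1+\dots+E_t$. Given $E_i$-quantizers with losses $L_i$ and overheads $S_i$, there is an $E$-quantizer with loss $t+\sum_iL_i$ and overhead
$$\max_i\Big(S_i-\sum_{j<i}(E_j\eta-L_j-1)\Big).$$

*Proof.* Split the string into blocks of lengths $N(E_i)$. Fewer than $t$ bits are left over, and we keep them unchanged. Encode the blocks in order, and decode them in reverse order. While block $i$ is being processed, each block $j<i$ is in encoded form, which saves at least $E_j\eta-L_j-1$ bits. ∎

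### Hashing

Arithmetic in $\mathbb F=\mathbb F_{2^\kappa}$, including the search for an irreducible polynomial, takes $O(\kappa)$ memory. For a bit string $x$, let $P_x(\alpha)=\sum_{i\ge0}x_i\alpha^i$. Let $[\,\cdot\,]_r$ denote the first $r\le\kappa$ bits of a field element.

For $\omega=(\alpha,\beta,\delta)\in\mathbb F^3$, say that a string $xy$ with $|y|=r$ **passes** $(\omega,r)$ if
$$y=[\beta P_x(\alpha)+\delta]_r .$$
The last $r$ bits of a passing string can be deleted and later recomputed, using $O(\kappa)$ extra memory.

**Lemma 6.** Let $X\subseteq\{0,1\}^N$ be nonempty, let $r\le\min(N,\kappa)$, and put $M=|X|2^{-r}$. Let $Y$ be the number of members of $X$ that pass $(\omega,r)$, for uniform $\omega$. Then
$$\Pr[\,|Y-M|\ge\epsilon M\,]\le\frac1{\epsilon^2M}+N|X|^22^{-\kappa}.$$

*Proof.* Except with probability $N|X|^22^{-\kappa}$, distinct prefixes $x$ of members of $X$ have distinct values $P_x(\alpha)$. Fix such an $\alpha$. Each string passes with probability $2^{-r}$. Two strings with different prefixes pass independently, and two distinct strings with the same prefix cannot both pass. So $Y$ has mean $M$ and variance at most $M$. Apply Chebyshev's inequality. ∎

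**Lemma 7 (expander walks [AKS87]).** There is an integer constant $a$ with the following property. For every $k\ge1$, each $u\in\{0,1\}^{ak}$ determines a list of $3k$ strings in $\{0,1\}^k$, any entry of which is computable in memory $O(k)$. For every $G\subseteq\{0,1\}^k$ of density at least $1/2$, the list misses $G$ for at most a $2^{-k}$ fraction of all $u$.

*Proof.* Take a constant power of the 8-regular Margulis–Gabber–Galil graph on $\{0,1\}^{2\lceil k/2\rceil}$ whose nontrivial normalized eigenvalues are at most $0.1$ in absolute value. Let $u$ describe a walk with $3k$ vertices, and truncate the vertices to $k$ bits. A random $t$-step walk stays in a set of density at most $1/2$ with probability at most $(0.5+0.1)^t$ [HLW06, Theorem 3.6]. Finally, $0.6^{3k-1}\le 0.36^k\le2^{-k}$. ∎

## 3. A quantizer by exhaustive search

The next proof follows a standard pattern for covering codes, as in [PZ19]. A second-moment argument covers half the space, and a few translates cover the rest. We take the translates from an expander walk to keep the memory linear.

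**Lemma 8.** For every $1\le E\le e$ there is an $E$-quantizer with loss $O(\log(E\eta))$ and overhead $O(E\eta)$. Its message has length at least $E\rho$. Any bit of the message can be computed with $O(E\eta)$ extra memory, without altering the input.

*Proof.* Let $N=N(E)$, let $X$ be the set of weight-$E$ strings of length $N$, and let $r=\lfloor\log|X|\rfloor-2$. If $r<1$, then $N\le7$ and the identity map suffices. Otherwise, use (1) and (2) to choose $\kappa=O(E\eta)$ with $N|X|^22^{-\kappa}\le1/4$.

Given $\alpha$ and $\beta$, define the $\mathbb F_2$-linear map
$$\sigma(xy)=y+[\beta P_x(\alpha)]_r.$$
A string $v$ passes $(\omega,r)$ exactly when $\sigma(v)=[\delta]_r$. By Lemma 6 with $\epsilon=1$ and $M\ge4$, some member of $X$ passes with probability at least $1/2$. Hence, for some $(\alpha,\beta)$, the set $\sigma(X)$ has density at least $1/2$ in $\{0,1\}^r$.

Apply Lemma 7 with $k=r+1$, ignoring the last bit of each entry. By a union bound, some $u$ gives a list $d_1,\dots,d_{3(r+1)}$ that meets all $2^r$ translates $z+\sigma(X)$. Both procedures find the first triple $(\alpha,\beta,u)$ with this property by exhaustive search, in memory $O(E\eta)$.

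On input $\tau$, the encoder finds the first pair $(i,v)$ with $v\in X$ and $\sigma(\tau+v)=d_i$. Writing $\tau+v=xy$, it replaces $\tau$ by $(x,i)$. The decoder recovers $y=d_i+[\beta P_x(\alpha)]_r$ and outputs $\tau+v$.

The message length is $N-r+\lceil\log 3(r+1)\rceil$. By (2), this lies between $E\rho$ and $E\rho+O(\log(E\eta))$. Finding $(i,v)$ does not alter $\tau$, which proves the last claim. ∎

## 4. A quantizer with smaller overhead

### A seeded code

**Lemma 9.** Let $m$ exceed a sufficiently large absolute constant, with $m^4\le e$. There is an integer $k$ with $m^3\eta\le k=O(m^3\eta)$, and there are procedures that take a seed $\omega\in\{0,1\}^k$, use $O(k)$ extra memory, and do the following.

1. A test declares $\omega$ *good* or *bad* for a given $A\in\{0,1\}^{N(m^4)}$, without altering $A$. For every $A$, at least half of the seeds are good.
2. If $\omega$ is good for $A$, an encoder replaces $A$ by a message of fixed length at most $m^4\rho+O(\log m)$. Given $\omega$, a decoder replaces this message by a string at distance $m^4$ from $A$.

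*Proof.* Put $\mu=m^3$, $N=N(m^4)$ and $B=\binom N{m^4}$. Split the positions into $m$ chunks with lengths $b_j\in\{N(\mu),N(\mu)+1\}$. Let $I$ be the set of integers in $[\mu-2m^2,\mu+2m^2]$.

*Typical weights.* Choose a uniformly random vector of weight $m^4$. Its weight in chunk $j$ is hypergeometric. The mean is within $1/2$ of $\mu$, because $|b_j-N/m|\le1$ and $m^4/N\le1/2$. The variance is at most the mean. By Chebyshev's inequality, the weight falls outside $I$ with probability at most
$$\frac{\mu+1/2}{(2m^2-1/2)^2}\le\frac1{2m}.$$
A union bound over the chunks gives
$$\sum_{\substack{t_1,\dots,t_m\in I\\ t_1+\dots+t_m=m^4}}\ \prod_{j=1}^m\binom{b_j}{t_j}\ \ge\ B/2.\tag{3}$$

*Parameters.* For $t\in I$, the ratio $\binom{b_j}{t+1}/\binom{b_j}t=(b_j-t)/(t+1)$ lies in $[1/4,4q]$. Also, $\binom{b_j}{\mu}$ is within a factor 2 of $\binom{N(\mu)}\mu$. Hence (1) and (2) give
$$\log\tbinom{b_j}t=\mu\eta\pm O(m^2\eta)\qquad(t\in I).$$
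Define
$$r=\min_{j,\ t\in I}\Big\lfloor\log\tbinom{b_j}t\Big\rfloor-m^2,\qquad M_{j,t}=\tbinom{b_j}t2^{-r},\qquad r'=\lfloor\log B\rfloor-mr-5.$$
Then $r=\mu\eta\pm O(m^2\eta)$, so $1\le r\le b_j$ for large $m$. Moreover,
$$2^{m^2}\le M_{j,t}\le2^{O(m^2\eta)}.\tag{4}$$

Since $B\ge\prod_j\binom{b_j}\mu\ge2^{mr+m^3}$, we have $r'\ge1$. Since $B\le2^N$, we have $r'\le N-mr$. Since $B\le2^{m^4\eta}$, we have $r'=O(m^3\eta)$.

Choose $\kappa=O(m^3\eta)$ with $\kappa\ge\max(r,r',m^3\eta)$ such that, for all $j$ and all $t\in I$,
$$b_j\tbinom{b_j}t^22^{-\kappa}\le2^{-m^2},\qquad N\,2^{2r'+6}\,2^{-\kappa}\le\tfrac18 .$$
A seed is a pair $(\omega_1,\omega_2)$ of elements of $\mathbb F_{2^\kappa}^3$, so $k=6\kappa$.

*The code.* Write chunk $j$ of a string as $x_jy_j$ with $|y_j|=r$. The string is a *codeword* if

- every $x_jy_j$ passes $(\omega_1,r)$, and
- the concatenation $x_1\cdots x_m$ passes $(\omega_2,r')$.

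The message of a codeword is obtained by deleting every $y_j$ and the last $r'$ bits of $x_1\cdots x_m$. The deleted bits can be restored with $O(k)$ extra memory: first the $r'$ bits, and then each $y_j$. By (2), the message length is
$$N-\lfloor\log B\rfloor+5\le m^4\rho+O(\log m).$$

*The search.* Let $A_j$ be chunk $j$ of $A$. Let $Y_{j,t}$ be the list, in enumeration order, of the weight-$t$ vectors $v_j$ for which $A_j+v_j$ passes $(\omega_1,r)$.

A *candidate* is a vector $v=v_1\cdots v_m$ whose chunk weights $t_j$ lie in $I$ and sum to $m^4$, and in which each $v_j$ is among the first $\lfloor2M_{j,t_j}\rfloor$ members of $Y_{j,t_j}$. Call the seed good if $A+v$ is a codeword for some candidate $v$.

A candidate is named by its $m$ weights and its $m$ list positions. By (4), a name takes $O(m\cdot m^2\eta)=O(k)$ bits. Given the name, any one $v_j$ can be recomputed from $A_j$ by enumeration, in memory $O(k)$. So we can enumerate all names and test each one, evaluating the global check chunk by chunk, without altering $A$.

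The encoder takes the first successful name, adds $v$ to $A$ chunk by chunk, and shortens the resulting codeword. Working chunk by chunk is valid because recomputing $v_j$ uses no chunk other than $A_j$.

*Half the seeds are good.* Fix $A$. Apply Lemma 6 with $\epsilon=1/(2m)$ to each set $\{A_j+v_j: v_j\text{ has weight }t\}$. Except with probability
$$m(4m^2+1)^22^{-m^2}\le\tfrac14$$
over $\omega_1$, every $|Y_{j,t}|$ lies within a factor $1\pm\frac1{2m}$ of $M_{j,t}$. Fix such an $\omega_1$. The bound on list positions then excludes nothing. By (3), the number of candidates is at least
$$\Big(1-\frac1{2m}\Big)^m2^{-mr}\,\frac B2\ \ge\ 2^{-mr}\,\frac B4\ \ge\ 2^{r'+3}.$$

Distinct candidates give distinct strings $x_1\cdots x_m$, because each $y_j$ is determined by $x_j$. Apply Lemma 6 with $\epsilon=1$ to exactly $2^{r'+3}$ of these strings. With probability at least $1-\frac18-\frac18$ over $\omega_2$, one of them passes $(\omega_2,r')$. The total failure probability is at most $1/2$. ∎

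### Removing the seed

**Lemma 10.** Fix $\gamma>0$ and suppose $e\le(\frac12-\gamma)c$. For every $1\le E\le e$ there is an $E$-quantizer with loss $O(\log(E\eta))$ and overhead $O(E^{3/4}\eta)$.

*Proof.* Constants may depend on $\gamma$. We have
$$\rho=q\,(1-H(1/q))\ge\big(1-H(\tfrac12-\gamma)\big)\,\eta.$$
So there is an integer constant $K$ such that $Km^3\rho\ge ak$ for all $m$ in Lemma 9. Here $k$ is the seed length from that lemma, and $a$ is the constant from Lemma 7. This is the only use of $\gamma$.

Let $m$ be the largest integer with $(2K+1)m^4\le E$. If $m$ is below a suitable constant, then $E=O(1)$ and Lemma 8 suffices. So assume $m$ is large. Then $E=\Theta(m^4)$.

Put $\nu=Km^3$ and $T=2m$. Mark off, at the start of the input, a block $A$ of length $N(m^4)$ and blocks $U_1,\dots,U_T$, each of length $N(\nu)$.

Let $Q$ be the encoder of the $\nu$-quantizer from Lemma 8. Its messages have length at least $\nu\rho\ge ak$. Let $u_i$ be the first $ak$ bits of $Q(U_i)$. Define
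$$D(A)=\{u\in\{0,1\}^{ak}:\ \text{the list of $u$ contains no seed that is good for }A\}.$$
By Lemmas 7 and 9, $|D(A)|\le2^{(a-1)k}$. With $O(k)$ extra memory, and without altering the input, we can compute any $u_i$, test membership in $D(A)$, and rank and unrank the members of $D(A)$.

**Phase 1.** There are two cases, and a header bit records which one applies.

*Case 1: some $u_i$ is not in $D(A)$.* Take the first such $i$, and the first good seed $\omega$ in the list of $u_i$. Record $i$ and the position of $\omega$ in that list, using $O(\log(E\eta))$ bits. Replace $U_i$ by $Q(U_i)$. Encode $A$ by Lemma 9 with seed $\omega$, and then erase $\omega$.

Put $F=m^4+\nu$. The output of this case has length at most $F\rho+O(\log(E\eta))$.

To decode, read $u_i$ from the stored message $Q(U_i)$ and recover $\omega$. Then decode $A$ and $U_i$, and return them to their positions. This creates at most $F$ errors.

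*Case 2: every $u_i$ is in $D(A)$.* Put $A$ in the output unchanged. For each $i$ in turn, replace $U_i$ by $Q(U_i)$, and then replace the prefix $u_i$ by its $(a-1)k$-bit rank in $D(A)$.

Since $k\ge m^3\eta$ and $m$ is large, each $U_i$ now occupies at most
$$\nu\rho+O(\log(\nu\eta))-k\ \le\ \nu\rho-\tfrac12m^3\eta-1$$
bits. Put $F=m^4+T\nu\le E$. The block $A$ has length at most $m^4\rho+m^4\eta$. Since $T=2m$, the output, apart from the header bit, has length at most $F\rho-T$.

To decode, use the unchanged $A$ to unrank each $u_i$, and then decode each $Q(U_i)$. This creates at most $T\nu\le F$ errors.

*Accounting.* The bits that are not part of the output number at least $N(E-F)$. The surplus, which comes from rounding, is at most 2 in Case 1 and at most $T+1$ in Case 2. Move the surplus unchanged to the output.

In both cases we now have an output of length at most $F\rho+O(\log(E\eta))$ and an unprocessed string of length exactly $N(E-F)$. Every block replacement shortened the data, so Phase 1 and its decoding use memory at most $N(E)+O(k)$. Since $F\ge m^4$ and $m$ is large, the memory in use after Phase 1 is at most
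$$Eq-F\eta+O(\log(E\eta))\ \le\ N(E)-\tfrac12m^4\eta.\tag{5}$$

**Phase 2.** If $F<E$, split $E-F=O(m^4)$ into $O(1)$ parts, each small enough that Lemma 8 has overhead at most $m^4\eta/4$ on it. By Lemma 5, we obtain an $(E-F)$-quantizer with loss $O(\log(E\eta))$ and overhead at most
$$m^4\eta/4+O(\log(E\eta))\le m^4\eta/2.$$
Apply it to the unprocessed string. By (5), the memory stays at most $N(E)$. Finally, pad the message so that both cases give the same length.

The decoder reads the header, decodes Phase 2, and then decodes Phase 1. There are at most $E$ errors. The loss is $O(\log(E\eta))$, and the overhead is $O(k)=O(E^{3/4}\eta)$. ∎

## 5. Turning errors into space

**Proof of Theorem 4.** If $e=0$, use the identity. If $e>c/2$, let the message be a majority bit of $\tau$, and decode it to a constant string. Now assume $1\le e\le c/2$.

*The case $e\le(\frac12-\gamma)c$.* Write the overhead of Lemma 10 as $CE^{3/4}\eta$ and its loss as $L(E)$. Choose a constant $E_0$ so large that, for all $E\ge E_0$,
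$$E\eta-L(E)-1\ge E\eta/2,\qquad CE^{15/16}\le E/2,\qquad\lfloor E^{5/4}\rfloor\ge E^{6/5}.$$
Let $E_1=E_0$ and $E_{i+1}=\lfloor E_i^{5/4}\rfloor$. Stop when the sum reaches $e$, and reduce the last term so that the sum is exactly $e$. There are $t=O(\log\log c)$ terms. Concatenate the corresponding quantizers by Lemma 5.

The first block has overhead $O(\eta)=O(\log c)$. Block $i+1$ has overhead at most $CE_i^{15/16}\eta\le E_i\eta/2$, and block $i$ has already freed that much space. So the total overhead is $O(\log c)$.

The numbers $\log E_i$ grow geometrically, except possibly for the last one, and all are at most $\log e$. Also $\log\eta=O(\log\log c)$. So the total loss is
$$t+\sum_{i\le t}O(\log E_i+\log\eta)=O(\log c)+O((\log\log c)^2)=O(\log c).$$

*Arbitrary $e\le c/2$.* Use Lemma 8 instead, and write its overhead as $CE\eta$. Choose $E_0$ so that each block with $E\ge E_0$ frees at least $E\eta/2$ bits. Take
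$$E_{i+1}=\max\big(E_0,\ \lfloor(E_1+\dots+E_i)/(2C)\rfloor\big),$$
truncated as before. Lemma 5 gives overhead at most $CE_0\eta=O(\log c)$. The partial sums grow geometrically, so there are $O(\log c)$ blocks. Each has loss $O(\log c)$.

*With advice.* By the first case, it suffices to establish the conclusion of Lemma 10 when $q<4$. Let $m=\lfloor E^{1/4}\rfloor$, which we may assume is large. By Lemma 9 and a union bound, some list of $N(m^4)+1$ seeds contains a good seed for every $A$. Supply such a list as advice for each $m$.

In Phase 1, encode $A$ with a good seed from this list, record its position in $O(\log E)$ bits, and set $F=m^4$. Phase 2 and the concatenation above are unchanged. ∎

**Proof of the first inclusion in Theorem 1.** Let $M$ be an errorless machine with work space $s+h$ and catalytic space $c-h$. The lossy machine does the following.

1. Apply Enc to the catalytic tape. The message has length between $c-h$ and $c-h+O(\log c)$.
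2. Create a string of $s+h$ zeros. Simulate $M$ with this string as its work tape and the first $c-h$ message bits as its catalytic tape.
3. When $M$ halts, it has restored the message. Record the answer, delete the simulated work tape, and apply Dec.

The final tape is within distance $e$ of the initial one. The memory never exceeds $c+s+O(\log c)$, and the head positions take $O(\Lambda)$ bits. So $s+O(\Lambda)$ work cells suffice.

Enc and Dec are deterministic, and $M$ restores the message on every run. The simulation therefore also works for nondeterministic and randomized $M$. For arbitrary $e$, use the corresponding version of Theorem 4. ∎

## 6. Turning space into errors

The next lemma is the argument of [FMST, Appendix A], based on the Euler tours of [LMT00]. We add a set $Z$ of admissible starting tapes.

**Lemma 11.** Let $M$ be a deterministic $\mathsf{LCSPACE}[s,c,e]$ machine. Let $Z\subseteq\{0,1\}^c$ have a membership test in space $O(\Lambda)$ and at most $\ell$ members in every ball of radius $e$. Given a tape holding some $w\in Z$, we can compute the answer of $M$ and restore $w$, using $s+\log\ell+O(\Lambda)$ further bits.

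*Proof.* Fix the input, and let $R$ be the halting configuration that $M$ reaches from $w$. Consider all configurations, within the space bounds, that lead to $R$. They form a finite tree of bounded degree, whose only halting configuration is $R$.

The Euler tour of this tree is a cyclic ordering of all pairs (configuration, incident edge). Adjacent configurations differ only in the state, the head positions and $O(1)$ cells. So we can step along the tour in either direction, in place.

Mark a pair if its configuration is the start configuration for some $w'\in Z$ and its edge is the outgoing one. Every such $w'$ is within distance $e$ of the catalytic tape of $R$. Hence at most $\ell$ pairs are marked.

Start at the marked pair of $w$. Walk forward until $R$ is reached, counting marked pairs, and record the answer. Then walk backward, counting down, until the starting pair is reached. The counter takes $\log\ell+O(1)$ bits. ∎

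Taking $Z=\{0,1\}^c$ and $\ell=V$ proves the second inclusion of Theorem 1 for every $e$.

For Theorem 2 we take $Z$ to be a list-decodable code. Its existence follows from the potential argument of [GHSZ02], which we include.

**Lemma 12.** There is a linear code $Z\subseteq\mathbb F_2^c$ of dimension $c-h$ with at most $c+2$ codewords in every ball of radius $e$.

*Proof.* For a subspace $Z$, let $L(z)$ be the number of its members within distance $e$ of $z$. Let $\Phi(Z)=\mathbb E_z\,2^{L(z)}$. Then $\Phi(\{0\})=1+V2^{-c}$.

Put $\Psi(b)=\mathbb E_z\,2^{L(z)+L(z+b)}$. Its average over all $b$ is $\Phi(Z)^2$. For $b\in Z$ we have $\Psi(b)=\mathbb E_z4^{L(z)}\ge\Phi(Z)^2$. So if $Z$ is a proper subspace, some $b\notin Z$ satisfies
$$\Phi(Z+\langle b\rangle)=\Psi(b)\le\Phi(Z)^2.$$
After $c-h$ such steps from $\{0\}$,
$$\Phi(Z)\le(1+V2^{-c})^{2^{c-h}}\le\exp(V2^{-h})<8.$$
Hence $2^{L(z)}<2^{c+3}$ for every $z$. ∎

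**Proof of Theorem 2.** The inclusion $\supseteq$ is the simulation of Section 5, using the advice version of Theorem 4.

For $\subseteq$, add to the advice an information set and a systematic generator matrix of the code $Z$ from Lemma 12. Membership in $Z$ can then be tested in space $O(\log c)$.

Given catalytic contents $\tau\in\{0,1\}^{c-h}$, insert the $h$ parity bits to obtain a codeword $w$. Apply Lemma 11 with $\ell=c+2$, and then delete the parity bits. This restores $\tau$. The total space is $c+s+O(\Lambda)$, of which $c-h$ cells are catalytic. ∎

**Proof of Theorem 3(a).** For $\supseteq$, suppose a machine has work space $K(s+e\log(2c/e))$ and catalytic space $Kc$, for an integer $K$. Put $c'=8Kc$, $e'=Ke$ and $h'=\lfloor\log V(c',e')\rfloor$. Then
$$h'\ge e'\log(c'/e')-1\ge Ke\log(2c/e),\qquad c'-h'\ge(1-H(1/8))c'\ge Kc .$$
Apply the first inclusion of Theorem 1 with parameters $c'$ and $e'$, and note that $\Lambda=O(s)$.

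For $\subseteq$, we store a fingerprint of the tape, as in [GJST24, FMST]. Consider a lossy machine with parameters $s,c,e$, and take $\kappa=\lceil\log(cV^2)\rceil+1$. By counting roots, some $\alpha\in\mathbb F_{2^\kappa}$ makes $v\mapsto P_v(\alpha)$ injective on vectors of weight at most $e$. Find such an $\alpha$ by exhaustive search, store $P_\tau(\alpha)$, and run the machine.

If the machine leaves $\tau'$ on the tape, find the unique $v$ of weight at most $e$ with $P_v(\alpha)=P_\tau(\alpha)+P_{\tau'}(\alpha)$, and add it to the tape. This restores $\tau$ on every run. The extra space is $O(e\log(2c/e)+\Lambda)$. ∎

**Proof of Theorem 3(b).** A catalytic tape of bounded length can be simulated on the work tape, so assume $c$ is large. Let $c'=c+Kh$ for an integer constant $K\ge2$, and let $h'=\lfloor\log V(c',e)\rfloor$. We have
$$V(c',e)\le V(c,e)\Big(1+\frac{Kh}{c-e}\Big)^e,$$
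so $h\le h'\le h+O(eh/c)+1$. Since $e=O(\sqrt c)$ and $h\le e\log(c+1)$, this gives both $h'=h+O(\log c)$ and $h'\le2h$. Theorem 1 for tape length $c'$ now yields
$$\mathsf{CSPACE}[s+h,\,c+(K-2)h]\subseteq\mathsf{LCSPACE}[s+O(\Lambda),c',e]\subseteq\mathsf{CSPACE}[s+h+O(\Lambda),c'].$$
Replace $s$ by $s+O(\Lambda)$ and take the union over $K$. ∎

## 7. What remains open

Without advice, the two ends of Theorem 1 differ by $h$ catalytic cells, and our additive term is $O(\Lambda+\log^2c)$ when $e=(\frac12-o(1))c$. For nondeterministic and randomized machines, the simulation of errors by space is tight only up to a constant factor. Our simulations optimize space and are not claimed to preserve polynomial running time.
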